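\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Stein}{\mathscr{S}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\Ee}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A SHORT PROOF OF RAI\v{C}'S MULTIVARIATE\\ CENTRAL LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rai\v{c}'s abstract multivariate central limit theorem
for test functions with bounded first, second or third derivatives. The
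hypotheses are unchanged, and the constants in the Lipschitz case are slightly
smaller. The original proof estimates the Wasserstein distance in terms of
itself. We avoid this recursion by applying the Stein identity a second time,
after which it only remains to integrate an explicit function of one variable.
A brief appendix shows that the factor $\log d$ in the bound can be replaced by
a constant.
\end{abstract}

\noindent\textbf{AMS subject classification:} 60F05.

\section{Introduction}

A quantitative central limit theorem compares $\Ee f(W)$ with $\Ee f(Z)$, where
$W$ is a standardized random vector in $\RR^d$, $Z$ is standard normal and $f$
runs over a class of test functions. For a normalized sum of $n$ independent,
identically distributed vectors with finite third moments, one expects an error
of order $n^{-1/2}$. This is classical when $f$ has bounded third derivatives.
Stein's method \cite{Stein} gives the same order for indicators of convex sets,
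see G\"otze \cite{Gotze}, and also applies to dependent summands, see Goldstein
and Rinott \cite{GRin}.

Lipschitz test functions, which define the $1$-Wasserstein distance, are more
delicate. For $d\ge2$, the solution of the Stein equation need not have bounded
third derivatives \cite{Raic04}, and the direct approach loses a factor $\log n$;
see Gallou\"et, Mijoule and Swan \cite{GMS} and Fang, Shao and Xu \cite{FSX}.
Rai\v{c} \cite{Raic} removed this factor by means of an abstract theorem which
extends size biasing and zero biasing. Zhang and Xie \cite{ZX} have since built
on it to treat local dependence and Markov chains. The methods of Bonis
\cite{Bonis} and of Fang, Su, Wang and Wang \cite{FSWW} give the optimal rate
even in the $2$-Wasserstein distance, but require fourth moments. We are not
aware of a second proof of the abstract theorem.

The difficulty lies in a single term. If $h$ is obtained by smoothing $f$ at
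scale $\alpha$, the expansion of the Stein expectation contains
$\Ee\nabla^3h(W)$, and bounding this by the supremum of $\nabla^3h$ leads to the
integral $\int\dl\alpha/\alpha$. In \cite{Raic}, the term is compared with its
Gaussian counterpart. This brings in the unknown Wasserstein distance, so that
the smoothing parameter has to depend on that distance and a recursive
inequality has to be solved.

Our observation is that the hypotheses already control the term. A Stein
identity is an approximate integration by parts,
$\Ee\nabla g(W)\approx\Ee[g(W)W]$. With a second derivative of $h$ in place of
$g$, it trades $\nabla^3h$ for $\nabla^2h$, and the error is bounded by the same
estimate as the Stein expectation itself. This is inequality \eqref{eq:key}. It
makes every bound explicit, and no recursion is needed. In addition, a cut-off
lets us work with compactly supported test functions only. This replaces the
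integrability lemmas of \cite{Raic} and its extension of the Stein identity to
functions of faster growth.

From \cite{Raic} we keep the Gaussian interpolation, which goes back to Slepian
\cite{Slepian}, the two-step expansion \eqref{eq:px2}, and the balance between
second and fourth derivatives in \eqref{eq:G}. Extracting regularity of the law
of $W$ from a Stein identity, rather than from an induction, is an old
principle. It underlies the concentration inequality approach, see Ho and Chen
\cite{HoChen} and Chen and Shao \cite{ChenShao}, and the smoothness estimates of
R\"ollin and Ross \cite{RR}.

The results are stated in Section~\ref{sc:Res} and applied to independent
summands in Section~\ref{sc:Ind}. Section~\ref{sc:Prf} contains the complete
proof, which uses no result of \cite{Raic}. The appendix is a supplement and is
not needed for the proof.

\section{Notation, assumptions and main results}\label{sc:Res}

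We use the following notation.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $Z$ is a standard normal vector in
$\RR^d$ independent of everything else, and $\Normal f:=\Ee f(Z)$.
\item For a multilinear form $\phi$, we write $|\phi|_\vee$ for the supremum of
$|\phi(u_1,\dots,u_j)|$ over unit vectors. For matrices, this is the operator
norm. Its dual $|\cdot|_\wedge$ is the sum of the singular values. Thus
$|\tr(HB)|\le|H|_\wedge|B|_\vee$, $|Hx|\le|H|_\wedge|x|$ and
$|xy^T|_\wedge=|x|\,|y|$.
\item $M_r(f)$ is the Lipschitz constant of $\nabla^{r-1}f$ with respect to
$|\cdot|_\vee$, and is infinite if this derivative does not exist everywhere.
For smooth $f$, we have $M_r(f)=\sup_x|\nabla^rf(x)|_\vee$.
\item $|\nu|$ is the variation of an $\RR^d$-valued measure $\nu$, and
$|\breve\mu|_\wedge$ is the variation of a matrix-valued measure $\breve\mu$ with
respect to $|\cdot|_\wedge$. Variations are finite measures, and a vector measure
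has a density of norm one with respect to its variation.
\end{itemize}

The setting is that of \cite{Raic}. Let $W$ be a random vector in $\RR^d$ and let
$(\Xi,\mathscr X)$ be a measurable space. For each $\xi\in\Xi$, let $V_\xi$ be an
integrable random vector in $\RR^d$ and $\nu_\xi$ an $\RR^d$-valued measure on
$\Xi$. Only the law of $V_\xi$ matters. This law, the measure $\nu_\xi$ and its
variation are understood to depend measurably on $\xi$. The assumptions are as
follows.

\begin{itemize}
\item[(St)] \emph{$\Ee|W|^2<\infty$, $\Ee W=0$ and $\Var(W)=\Id_d$.}
\item[(Px)] \emph{For all $\xi$ and all $g\in C^1(\RR^d)$ with bounded gradient,}
\[
 D_\xi g:=\Ee g(W)-\Ee g(V_\xi)
 =\int_\Xi\bigl\langle\Ee\nabla g(V_\eta),\nu_\xi(\dl\eta)\bigr\rangle .
\]
\item[(S)] \emph{There is an $\RR^d$-valued measure $\mu$ on $\Xi$ such that, for
all bounded measurable $g$,}
\[
 \Ee[g(W)W]=\int_\Xi\Ee g(V_\xi)\,\mu(\dl\xi).
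\]
\item[(Z)] \emph{There is an $\RR^{d\times d}$-valued measure $\breve\mu$ on $\Xi$
such that, for all $g\in C^1(\RR^d)$ with bounded gradient,}
\[
 \Ee[g(W)W]=\int_\Xi\breve\mu(\dl\xi)\,\Ee\nabla g(V_\xi).
\]
\end{itemize}
Assumption (S) extends size biasing \cite{GRin}, and (Z) extends zero biasing
\cite{GRei}. Put
\[
 \beta_1(\xi):=|\nu_\xi|(\Xi),\qquad
 \beta_2(\xi):=\int_\Xi\beta_1(\eta)\,|\nu_\xi|(\dl\eta),
\]
and, for a finite positive measure $\lambda$ on $\Xi$,
\begin{align*}
 K_3(\lambda)&:=\frac13\int_\Xi\beta_1\,\dl\lambda,\qquad
 K_2(\lambda):=\int_\Xi\min\Bigl\{1,\ \frac{\sqrt{2\pi}}4\,\beta_1\Bigr\}\,\dl\lambda,\\
 K_1(\lambda)&:=\int_\Xi\min\Bigl\{1.8,\ (3.57+0.5\log d)\,\beta_1
   +3.2\sqrt{\beta_2}\Bigr\}\,\dl\lambda .
\end{align*}

\begin{theorem}\label{th:size}
Assume {\rm(St)}, {\rm(S)} and {\rm(Px)}, and suppose that the measure
$\lambda^*(B):=\int_\Xi|\nu_\xi|(B)\,|\mu|(\dl\xi)$ is finite. If $r\in\{1,2,3\}$
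and $M_r(f)<\infty$, then
\[
 |\Ee f(W)-\Normal f|\le K_r(\lambda^*)\,M_r(f).
\]
\end{theorem}

\begin{theorem}\label{th:zero}
Assume {\rm(St)}, {\rm(Z)} and {\rm(Px)}. If $r\in\{1,2,3\}$ and $M_r(f)<\infty$,
then
\[
 |\Ee f(W)-\Normal f|\le K_r\bigl(|\breve\mu|_\wedge\bigr)\,M_r(f).
\]
\end{theorem}

In both theorems $\infty\cdot0=0$, and the assertion includes the integrability of
$f(W)$ and $f(Z)$ whenever the right-hand side is finite. The proofs are given in
Subsection~\ref{ssc:Prf}.

\begin{remark}
These are the two main theorems of \cite{Raic}. There, the values of $K_3$, $K_2$
and $K_1$ at $\lambda^*$ are written $\beta_3/3$, $\beta_{23}(1,\sqrt{2\pi}/4)$
and $\beta_{234}(1.8,\,3.58+0.55\log d,\,3.5)$, with a breve added for
$|\breve\mu|_\wedge$. The first two agree with ours, and our $K_1$ has smaller
constants. The last substitution in the proof in \cite{Raic} appears to lose a
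factor $2$ inside a logarithm, which would turn $3.58$ into about $4.33$. The
theorems above confirm the constant as it was stated.
\end{remark}

\begin{remark}
The quantities $K_1$ and $K_2$ are always finite. If $K_3=\infty$ and $M_3(f)>0$,
the bound is void and $f(W)$ need not be integrable. To see this, take
$f(x)=|x|^3$ and a single summand with infinite third moment in the next section.
\end{remark}

\section{Application to independent summands}\label{sc:Ind}

This section follows the construction in \cite[Section~3]{Raic}. Let
$W=\sum_{i\in\mathscr I}X_i$ be a countable sum of independent centred vectors
with $\Var(W)=\Id_d$, and let $U$ be uniform on $[0,1]$ and independent of them.
On $\Xi:=\mathscr I\times\RR^d$, put $V_{i,x}:=W-X_i+x$ and
\begin{align*}
 \breve\mu(B)&:=\sum_i\Ee\bigl[X_iX_i^T\,\One\{(i,UX_i)\in B\}\bigr],\\
 \nu_{i,x}(B)&:=\Ee\bigl[(X_i-x)\,\One\{(i,x+U(X_i-x))\in B\}\bigr].
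\end{align*}
Since $\Ee[g(W)W]=\sum_i\Ee[(g(W)-g(W-X_i))X_i]$, both (Z) and (Px) follow from
the fundamental theorem of calculus and independence. With
$s_i:=(\Ee|X_i|^2)^{1/2}$, we have $\beta_1(i,x)\le s_i+|x|$, and therefore
\[
 \beta_2(i,x)\le\Ee\bigl[(|X_i|+|x|)\bigl(s_i+\tfrac12|x|+\tfrac12|X_i|\bigr)\bigr]
 \le\tfrac32s_i^2+2s_i|x|+\tfrac12|x|^2\le\bigl(\tfrac54s_i+\tfrac34|x|\bigr)^2 .
\]
For $a,p>0$, $y\ge0$ and $t:=\min\{s_i,a/p\}$, we have
$y^2\min\{\frac32a,py\}\ge\frac12pt(3y^2-t^2)$. Taking $y=|X_i|$ and expectations
gives $s_i^2\min\{a,ps_i\}\le\Ee[|X_i|^2\min\{\frac32a,p|X_i|\}]$. Using first
concavity in $U$ and then this inequality, we obtain, for $c\ge0$,
\begin{align*}
 \int_\Xi\min\bigl\{a,\,p\beta_1+c\sqrt{\beta_2}\bigr\}\,\dl|\breve\mu|_\wedge
 &\le\sum_i\Ee\Bigl[|X_i|^2\min\bigl\{a,\,(p+\tfrac54c)s_i
     +(\tfrac12p+\tfrac38c)|X_i|\bigr\}\Bigr]\\
 &\le\sum_i\Ee\Bigl[|X_i|^2\min\bigl\{\tfrac52a,\,
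     (\tfrac32p+\tfrac{13}8c)|X_i|\bigr\}\Bigr].
\end{align*}
By Theorem~\ref{th:zero}, $|\Ee f(W)-\Normal f|$ is thus bounded by each of
\begin{gather}
 \tfrac12M_3(f)\sum_i\Ee|X_i|^3,\qquad
 M_2(f)\sum_i\Ee\bigl[|X_i|^2\min\{2.5,\ 0.94\,|X_i|\}\bigr],\notag\\
 M_1(f)\sum_i\Ee\bigl[|X_i|^2\min\{4.5,\ (10.6+0.75\log d)\,|X_i|\}\bigr].
 \label{eq:ind}
\end{gather}

\section{Proofs}\label{sc:Prf}

\subsection{Reduction to compact support}

\begin{lemma}\label{lm:cut}
Let $r\in\{1,2,3\}$ and $K<\infty$. Suppose that
$|\Ee f(W)-\Normal f|\le KM_r(f)$ for all $f\in C_c^\infty(\RR^d)$. Then for every
$f$ with $M_r(f)<\infty$, the variables $f(W)$ and $f(Z)$ are integrable and the
same inequality holds.
\end{lemma}

\begin{proof}
First let $f$ be smooth, so that $|\nabla^jf(x)|_\vee\le C(1+|x|)^{r-j}$ for
$0\le j\le r$. Fix $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$ and $\chi(0)=1$,
and put $\chi_n(x):=\chi\bigl(n^{-1}\log(1+|x|^2)\bigr)$. Then $\chi_n\to1$
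pointwise and $|\nabla^j\chi_n(x)|_\vee\le Cn^{-1}(1+|x|)^{-j}$ for $1\le j\le r$.
By the Leibniz rule,
\[
 M_r(\chi_nf)\le M_r(f)+O(1/n).
\]
Apply the hypothesis to $\chi_nf$. For $f(x)=(1+|x|^2)^{r/2}$, Fatou's lemma gives
$\Ee|W|^r<\infty$. Dominated convergence then proves the claim for every smooth
$f$. For general $f$, convolve with a smooth, compactly supported approximate
identity. This does not increase $M_r$ and preserves a uniform bound
$C(1+|x|)^r$, so dominated convergence applies again.
\end{proof}

\subsection{Gaussian interpolation}

For $f\in C_c^\infty(\RR^d)$ and $0\le\alpha\le\pi/2$, define
\[
 W_\alpha:=W\cos\alpha+Z\sin\alpha,\qquad
 \varphi(\alpha):=\Ee f(W_\alpha),\qquad
 h_\alpha(w):=\Ee f(w\cos\alpha+Z\sin\alpha).
\]
Then $|\Ee f(W)-\Normal f|\le\int_0^{\pi/2}|\varphi'(\alpha)|\,\dl\alpha$. From now
on, let $0<\alpha<\pi/2$. With $\dot W_\alpha:=Z\cos\alpha-W\sin\alpha$ and
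$\Stein h(w):=\Delta h(w)-\langle\nabla h(w),w\rangle$, Gaussian integration by
parts gives
\begin{equation}\label{eq:phi}
 \varphi'(\alpha)=\Ee\langle\nabla f(W_\alpha),\dot W_\alpha\rangle
 =\tan\alpha\;\Ee\Stein h_\alpha(W).
\end{equation}
Let $H_k$ be the $k$-th monic Hermite polynomial. For a unit vector $u$,
integrating by parts $k$ times yields
\[
 \partial_u^{r+k}h_\alpha(w)=\cos^r\!\alpha\,\cot^k\!\alpha\;
 \Ee\bigl[\partial_u^rf(w\cos\alpha+Z\sin\alpha)\,H_k(\langle Z,u\rangle)\bigr].
\]
By Banach's theorem \cite{Banach}, a symmetric multilinear form $\phi$ on a
Euclidean space satisfies $|\phi|_\vee=\sup_{|u|=1}|\phi(u,\dots,u)|$. Hence
\begin{equation}\label{eq:smooth}
 M_{r+k}(h_\alpha)\le c_k\cos^r\!\alpha\,\cot^k\!\alpha\;M_r(f),
 \qquad c_k:=\Ee|H_k(Z_1)|,
\end{equation}
where
\[
 c_0=1,\qquad c_1=\sqrt{2/\pi}<0.8,\qquad c_2=\frac4{\sqrt{2\pi e}}<1,\qquad
 c_3=\frac{2+8e^{-3/2}}{\sqrt{2\pi}}<1.52 .
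\]

\subsection{Two uses of the Stein identity}

Assume (St), (Z) and (Px), and write $\lambda:=|\breve\mu|_\wedge$. In this
subsection, $g$ and $h$ are smooth functions which are bounded together with all
their derivatives, and $D_\xi$ acts componentwise.

Linear test functions in (Z) show that $\breve\mu(\Xi)=\Id_d$. Therefore
\begin{equation}\label{eq:ibp}
 \Ee\nabla g(W)-\Ee[g(W)W]=\int_\Xi\breve\mu(\dl\xi)\,D_\xi\nabla g .
\end{equation}
By (Px), $|D_\xi g|\le\beta_1(\xi)M_1(g)$. Applied to the directional derivatives
of $g$, this gives $|D_\eta\nabla g|\le\beta_1(\eta)M_2(g)$. Inserting
$\Ee\nabla g(V_\eta)=\Ee\nabla g(W)-D_\eta\nabla g$ into (Px), we get
\begin{equation}\label{eq:px2}
 \bigl|D_\xi g-\langle\Ee\nabla g(W),\nu_\xi(\Xi)\rangle\bigr|
 \le\beta_2(\xi)M_2(g).
\end{equation}
For a measurable set $A\subseteq\Xi$, put
\[
 \ell:=\lambda(\Xi\setminus A),\qquad b:=\int_A\beta_1\,\dl\lambda,\qquad
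 q:=\int_A\sqrt{\beta_2}\,\dl\lambda .
\]

\begin{lemma}\label{lm:main}
Suppose that $b<\infty$. Write $m_j:=M_j(h)$ and $T:=|\Ee\nabla^3h(W)|_\vee$. Then
\begin{align}
 |\Ee\Stein h(W)|&\le2\ell m_2+bm_3,\label{eq:first}\\
 |\Ee\Stein h(W)|&\le2\ell m_2+\int_A\min\{2m_2,\beta_2m_4\}\,\dl\lambda+bT,
 \label{eq:second}\\
 T&\le m_2+2\ell m_3+bm_4 .\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
We have $|D_\xi\nabla^jh|_\vee\le\min\{2m_j,\beta_1(\xi)m_{j+1}\}$, so that
\begin{equation}\label{eq:Dj}
 \int_\Xi|D_\xi\nabla^jh|_\vee\,\lambda(\dl\xi)\le2\ell m_j+bm_{j+1}.
\end{equation}
Take the $i$-th coordinate of \eqref{eq:ibp} with $g=\partial_ih$ and sum over $i$:
\[
 |\Ee\Stein h(W)|=\Bigl|\int_\Xi\tr\bigl(\breve\mu(\dl\xi)\,D_\xi\nabla^2h\bigr)\Bigr|
 \le\int_\Xi|D_\xi\nabla^2h|_\vee\,\lambda(\dl\xi).
\]
Now \eqref{eq:first} is \eqref{eq:Dj} with $j=2$. By \eqref{eq:px2}, the last
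integrand is at most $\beta_1T+\beta_2m_4$. It is also at most $2m_2$, and
\eqref{eq:second} follows.

For \eqref{eq:key}, use \eqref{eq:ibp} again, this time with
$g=\partial_u\partial_vh$ for unit vectors $u$ and $v$. Since $|g|\le m_2$ and
$\Ee\langle W,e\rangle^2=1$ for every unit vector $e$, we have
$|\Ee[g(W)W]|\le m_2$. Hence
\[
 |\Ee\nabla\partial_u\partial_vh(W)|
 \le m_2+\int_\Xi|D_\xi\nabla^3h|_\vee\,\lambda(\dl\xi),
\]
and \eqref{eq:Dj} with $j=3$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{th:size} and \ref{th:zero}}\label{ssc:Prf}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
If $M_r(f)=0$, then $f$ is a polynomial of degree at most two, and
$\Ee f(W)=\Normal f$ by (St). We may therefore assume that $K_r(\lambda)<\infty$
and, by Lemma~\ref{lm:cut} and scaling, that $f\in C_c^\infty(\RR^d)$ and
$M_r(f)=1$. For $r=3$, let $A=\Xi$. For $r=1,2$, let $A$ be the set on which the
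second entry of the minimum in $K_r$ is the smaller one. In the respective cases,
\[
 K_3=\frac b3,\qquad K_2=\ell+\frac{\sqrt{2\pi}}4\,b,\qquad
 K_1=1.8\,\ell+(3.57+0.5\log d)\,b+3.2\,q .
\]
We apply Lemma~\ref{lm:main} with $h=h_\alpha$ and show that
$\int_0^{\pi/2}|\varphi'|\le K_r$.

By \eqref{eq:phi}, \eqref{eq:first} and \eqref{eq:smooth}, we have
$|\varphi'(\alpha)|\le b\sin\alpha\cos^2\alpha$ for $r=3$, and
$|\varphi'(\alpha)|\le2\ell\sin\alpha\cos\alpha+c_1b\cos^2\alpha$ for $r=2$. The
integrals of these bounds are $K_3$ and $K_2$.

Now let $r=1$. By \eqref{eq:smooth},
\begin{equation}\label{eq:m}
 m_2\tan\alpha\le0.8\cos\alpha,\qquad
 m_3\tan\alpha\le\frac{\cos^2\alpha}{\sin\alpha},\qquad
 m_4\tan\alpha\le\frac{1.52\cos\alpha}{\sin^2\alpha}.
\end{equation}
Thus \eqref{eq:phi} and \eqref{eq:second} give
\[
 |\varphi'(\alpha)|\le G(\alpha)+bT\tan\alpha,\qquad
 G(\alpha):=1.6\cos\alpha\Bigl(\ell+
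 \int_A\min\Bigl\{1,\frac{\beta_2}{\sin^2\alpha}\Bigr\}\,\dl\lambda\Bigr).
\]
Since $\int_0^\infty\min\{1,\beta_2/s^2\}\,\dl s=2\sqrt{\beta_2}$, the substitution
$s=\sin\alpha$ shows that
\begin{equation}\label{eq:G}
 \int_0^{\pi/2}G(\alpha)\,\dl\alpha\le1.6\,\ell+3.2\,q .
\end{equation}
This settles the case $b=0$. For $b>0$, we use three bounds, valid for all $\alpha$:
\begin{equation}\label{eq:three}
 |\varphi'(\alpha)|\le\sqrt d,\qquad
 T\tan\alpha\le\frac1\alpha,\qquad
 T\tan\alpha\le0.8\cos\alpha+\frac{0.8\,\ell+1.52\,b}{\sin^2\alpha}.
\end{equation}
The first follows from \eqref{eq:phi} and $\Ee|\dot W_\alpha|^2=d$. The second
follows from $T\le m_3$, \eqref{eq:m} and $\cot\alpha\le1/\alpha$. The third
follows from \eqref{eq:key}, \eqref{eq:m} and
$\sin\alpha\cos^2\alpha\le2/(3\sqrt3)<0.4$.

Use the three bounds, in this order, on the parts of $(0,\pi/2)$ where
$\alpha\le b/\sqrt d$, where $b/\sqrt d<\alpha\le4b$, and where $\alpha>4b$. If the
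last part is nonempty, the integral of $1/\sin^2\alpha$ over it is
$\cot(4b)\le1/(4b)$. Consequently,
\begin{align*}
 \int_0^{\pi/2}|\varphi'|
 &\le(1.6\,\ell+3.2\,q)+b+b\log(4\sqrt d)
   +\Bigl(0.8\,b+\frac{0.8\,\ell+1.52\,b}4\Bigr)\\
 &=1.8\,\ell+(2.18+\log4+0.5\log d)\,b+3.2\,q\ \le\ K_1 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
As in \cite{Raic}, put $\breve\mu(B):=-\int_\Xi\mu(\dl\xi)\,\nu_\xi(B)^T$. Since
$|\breve\mu(B)|_\wedge\le\lambda^*(B)$, this is a measure with
$|\breve\mu|_\wedge\le\lambda^*$. By Theorem~\ref{th:zero}, it suffices to check
(Z). Taking $g=1$ in (S) gives $\mu(\Xi)=0$. So, if $g\in C^1$ is bounded and has
bounded gradient, then (S), (Px) and Fubini's theorem give
\[
 \Ee[g(W)W]=-\int_\Xi D_\xi g\;\mu(\dl\xi)
 =\int_\Xi\breve\mu(\dl\eta)\,\Ee\nabla g(V_\eta).
\]
If only the gradient is bounded, apply this to $n\sin(g/n)$ and let $n\to\infty$,
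using dominated convergence and $\Ee|W|^2<\infty$.
\end{proof}

\section{Appendix: removing the dependence on the dimension}

The dimension enters the proof only through the first bound in \eqref{eq:three}.
Fang, Su, Wang and Wang \cite[Section~2]{FSWW} report a personal communication from
Rai\v{c} that the logarithmic factor can be removed from his bound for independent,
identically distributed summands. We have not seen that argument. Here we remove the
factor in the abstract setting, by using the trivial bound only in a few directions.
A splitting of directions occurs in a different form in \cite{FSWW}. The use of
Hermite orthogonality to obtain Hilbert--Schmidt estimates is standard; see
\cite{Bonis}.

\begin{proposition}
Theorems~\ref{th:size} and \ref{th:zero} remain true with $5.7$ in place of
$3.57+0.5\log d$. Consequently, $10.6+0.75\log d$ can be replaced by $13.75$ in
\eqref{eq:ind}.
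\end{proposition}

\begin{proof}
We keep the notation of the case $r=1$, with $A$ chosen according to the new
constant and $b>0$. It suffices to prove that
\begin{equation}\label{eq:free}
 |\varphi'(\alpha)|\le G(\alpha)+\sqrt{3b/\alpha}.
\end{equation}
Indeed, use \eqref{eq:free} for $\alpha\le b/3$, and the last two bounds in
\eqref{eq:three} for $b/3<\alpha\le4b$ and $\alpha>4b$. The coefficient of $b$ then
becomes $2+\log12+1.18<5.7$, and the other coefficients are unchanged.

Fix $\alpha$, let $S:=\{\xi\in A:\beta_2(\xi)\le\sin^2\alpha\}$, and define a
$d\times d^2$ matrix $\tau$ by
\[
 \tau_{i,jk}:=\int_S\nu_\xi(\Xi)_k\;\breve\mu_{ij}(\dl\xi).
\]
The Kronecker product of a matrix $H$ and a row vector $y^T$ satisfies
$|H\otimes y^T|_\wedge=|H|_\wedge|y|$. Hence the singular values of $\tau$ sum to at
most $b$. Let $b'$ be the sum of those exceeding $\alpha$, and $b''$ the sum of the
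others. Let $P$ be the orthogonal projection onto the span of the left singular
vectors belonging to the first group, and let $Q:=\Id_d-P$. Then $\tr P\le b'/\alpha$
and $|Q\tau|_{\mathrm{HS}}^2\le\alpha b''$.

Split $\dot W_\alpha=P\dot W_\alpha+Q\dot W_\alpha$ in \eqref{eq:phi}. Since
$\Var(\dot W_\alpha)=\Id_d$, the first part contributes at most
$\sqrt{\tr P}\le\sqrt{b'/\alpha}$. By Gaussian integration by parts and
\eqref{eq:ibp}, the second part contributes
\[
 \Ee\langle\nabla f(W_\alpha),Q\dot W_\alpha\rangle
 =\tan\alpha\int_\Xi\tr\bigl(Q\,\breve\mu(\dl\xi)\,D_\xi\nabla^2h_\alpha\bigr).
\]
Off $S$, use $|D_\xi\nabla^2h_\alpha|_\vee\le2m_2$. On $S$, use \eqref{eq:px2}. By
\eqref{eq:m}, the last expression then differs by at most $G(\alpha)$ from
\[
 \tan\alpha\sum_{i,j,k}(Q\tau)_{i,jk}\,\Ee\partial_i\partial_j\partial_kh_\alpha(W)
 =\cos\alpha\cot\alpha\;\Ee\langle\nabla f(W_\alpha),Q\tau Y\rangle,
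\]
where $Y\in\RR^{d^2}$ has coordinates $Z_jZ_k-\delta_{jk}$. As $\Ee Y=0$ and
$\Var(Y)\le2\Id_{d^2}$, this term is bounded in absolute value by
$\sqrt2\,|Q\tau|_{\mathrm{HS}}/\alpha\le\sqrt{2b''/\alpha}$. Finally,
$\sqrt{b'}+\sqrt{2b''}\le\sqrt{3b}$, which proves \eqref{eq:free}.
\end{proof}

\end{document}
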